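\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{{\rm N}}
\newcommand{\OO}{\mathfrak O}
\newcommand{\X}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\lle}{\preccurlyeq}

\title{Twists of finite order and non-vanishing over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{11F66; 11F67; 11R37; 11N36}
\maketitle

\section*{\bf Abstract}

Over a number field $F$ with infinitely many units, Hecke characters of
finite order are scarce. We show that there are nevertheless more than
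$Q^{3/2+\delta}$ of them with conductor of norm at most $Q$, for some
$\delta>0$, and we use them to prove the following:

{\it Let $\pi$ be a unitary cusp form on GL$(3)/F$ and $s_0$ any complex
number. Then the completed $L$-function of $\pi\otimes\chi$ is non-zero at
$s_0$ for infinitely many $\chi$ of finite order, indeed for at least
$Q^{1+\delta}$ such $\chi$ with conductor of norm at most $Q$, when $Q$ is
large. The central values of these twists determine $\pi$.}

For GL$(n)/F$, $n\geq 4$, we get the same non-vanishing when
$\Re(s_0)\geq 1-\frac{3}{2n}$, in place of the range $\Re(s_0)>1-\frac1n$ of
Barthel and Ramakrishnan. One step uses the extended Riemann hypothesis, for
which proofs have recently appeared.

\section*{\bf Introduction}

Let $F$ be a number field of degree $d$, and let $\pi$ be a unitary cusp form
on GL$(n)/F$. Write $L(s,\pi)$ for the Euler product over the finite places and
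$\Lambda(s,\pi)$ for its completion. An old problem asks whether, given
$s_0\in\C$, there is a Hecke character $\chi$ {\it of finite order} with
$\Lambda(s_0,\pi\otimes\chi)\neq 0$. The restriction on the order is the one
that arithmetic applications call for, since such a twist does not change the
infinitesimal character of $\pi_\infty$, and it corresponds to an abelian
extension of $F$.

For $n=2$ the answer is yes, over every $F$, by a theorem of Rohrlich
(\cite{Ro}). For $n\geq 3$, Barthel and Ramakrishnan (\cite{BR}) proved it when
$\Re(s_0)>1-\frac1n$, and when $\Re(s_0)>1-\frac{2}{n+1}$ if $\pi$ is
tempered. Neither range meets the critical line. Over $\Q$ one can do better:
Luo (\cite{Lu}) settled $n=3$ and obtained $\Re(s_0)>1-\frac2n$ for $n\geq4$,
and Radziwi{\l}{\l} and Yang (\cite{RY}) reached the central point for $n=4$.

The advantage of $\Q$ is that it has about $Q^2$ Dirichlet characters of
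conductor up to $Q$. Over $F$, a character modulo $\fq$ gives rise to a Hecke
character of finite order only if it is trivial on the units, up to signs, and
the image of the units modulo $\fq$ is usually large. Rohrlich found special
moduli for which this image is small, and \cite{Ro} and \cite{BR} work with one
such modulus at a time, hence with at most about $Q$ characters. But on
GL$(3)$ a twisted central value is a sum of length $Q^{3/2}$. One can avoid the
units by admitting characters of infinite order, as Blomer and Brumley do for
a different purpose in \cite{BB}, but this changes the problem. Here we keep
the order finite and construct a family with slightly more than $Q^{3/2}$
members.

\medskip

Call $\pi$ {\it unitary isobaric} if it is an isobaric sum of unitary cusp
forms. Given a finite set $T$ of finite places, call a Hecke character
{\it $T$-admissible} if it has finite order, is unramified at $T$, and is
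trivial at all the archimedean places.

\medskip

\noindent{\bf Theorem A} \, {\it There is a $\delta>0$, depending only on $d$,
with the following property. Let $\pi$ be a unitary isobaric representation of
GL$(n)/F$, $n\geq 2$, let $T$ be a finite set of finite places, and let
$s_0\in\C$, $\sigma=\Re(s_0)$.
\begin{enumerate}
\item[(a)] If $n\leq 3$, then for all large $Q$ there are at least
$Q^{1+\delta}$ $T$-admissible characters $\chi$, with conductor of norm at most
$Q$, such that $\Lambda(s_0,\pi\otimes\chi)\neq 0$.
\item[(b)] The same holds for every $n$, provided that
$$
\sigma\,\geq\,\max\Big(\frac12,\ 1-\frac{3/2+\delta}{n}\Big).\leqno(\ast)
$$
\item[(c)] If $\pi$ is tempered at all the finite places, then
$\Lambda(s_0,\pi\otimes\chi)\neq0$ for infinitely many $T$-admissible $\chi$,
provided that
$$
\sigma\,\geq\,\max\Big(\frac12,\ 1-\frac{2}{n+1/2-\delta}\Big).\leqno(\ast\ast)
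$$
\item[(d)] Suppose that $\sigma\leq1$ satisfies $(\ast)$, that $\pi'$ is also
unitary isobaric on GL$(n)/F$, and that for some constant $c$ we have
$L(s_0,\pi\otimes\chi)=c\,L(s_0,\pi'\otimes\chi)$ for all $T$-admissible
$\chi$. Then $\pi\simeq\pi'$.
\end{enumerate}}

\medskip

By twisting $\pi$ beforehand one may prescribe the signs of $\chi$ and its
ramification at $T$. Since $\pi$ need not be cuspidal, (a) includes the
simultaneous non-vanishing of the twists of a GL$(2)$ and a GL$(1)$
$L$-function. For $n\leq3$ one may take $s_0=\frac12$ in (d). Parts (b) and (c)
enlarge the two ranges of \cite{BR} for every $n\geq 3$. They do not reach the
critical line when $n\geq4$, and we leave that case open.

The construction behind the theorem also gives

\medskip

\noindent{\bf Proposition B} \, {\it For all large $Q$, the number of
$T$-admissible characters of $F$ with conductor of norm at most $Q$ is at least
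$Q^{3/2+\delta}$.}

\medskip

We use the extended Riemann hypothesis, in the form of Theorem 1.1 of
\cite{Li1}: {\it for every number field $K$, the zeros of $\zeta_K(s)$ with
$0<\Re(s)<1$ lie on $\Re(s)=\frac12$.} See \cite{Li1} and \cite{Li2} for its
history, and in particular for the work of Alp\"oge and of OpenAI on which
these papers build. The proofs are recent preprints, so we point out that the
result enters only once, in (1.2) below, and only for the fields $F(\mu_m)$
with $m$ prime.

When $n\leq 3$ there is another source of twists of finite order, namely the
double Dirichlet series of quadratic twists, developed for GL$(3)/\Q$ by Bump,
Friedberg and Hoffstein (\cite{BFH}). Its group of functional equations is
finite only for $n\leq 3$. It cannot give the count in (a), because there are
only $Q^{1+o(1)}$ characters of any fixed order. The determination of a form by
its twisted values goes back to Luo and Ramakrishnan (\cite{LR}), whose use of
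a twisted first moment we follow. For GL$(3)/\Q$ see \cite{CD} and \cite{MuS}.

Several other ideas below are borrowed. Building a modulus from primes $p$ for
which all the $p-1$ divide one small integer is Erd\H{o}s's device for
Carmichael numbers (\cite{Er}), and controlling the units by a choice of
modulus is Rohrlich's idea. Lemma 1.1 is an analogue over $F$ of results on
smooth values of $p-1$ such as that of Pomerance (\cite{Po}). Deligne's bound is
used as in \cite{BR}, and gaining from a small factor of the modulus is the
idea of \cite{Lu}. What has to be added is a way to impose the unit condition
on a large set of moduli at once (Lemma 1.3), and a way to estimate the
resulting averages with no knowledge of the residues of the units
(Lemmas 2.6 and 2.7).

\section{\bf The unit constraint}

Let $\OO$ be the ring of integers of $F$, $\fd$ its different, and $\N$ the
absolute norm. For a prime $\fp$ of degree one we write $p=\N\fp$.

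\medskip

\noindent{\bf Lemma 1.1} \, {\it There is an $\eta\in[\frac25,\frac12)$,
depending only on $d$, such that for large $x$ there are
$\gg x/(\log x)^2$ primes $\fp$ of degree one with $x/2<p\leq x$ for which
$p-1$ has no prime factor larger than $x^\eta$.}

\medskip

{\it Proof}. \, Put $\eta=\frac12-\varepsilon_0$ with
$0<\varepsilon_0\leq\frac1{10}$, and $y=x^\eta$. Let $m\in(y/2,y]$ be prime. It
is unramified in $F$, so $F(\mu_m)/F$ has degree $m-1$, and the logarithm of
the discriminant of $F(\mu_m)$ is $O_F(m\log m)$. A prime $\fp\nmid m$ splits
completely in this extension iff $\N\fp\equiv1\pmod m$. By the extended Riemann
hypothesis and Theorem 1.1 of \cite{LO},
$$
\#\{\fp:\ \N\fp\leq z,\ \N\fp\equiv 1\ ({\rm mod}\ m)\}
=\frac{{\rm Li}(z)}{m-1}+O_F(x^{1/2}\log x)\leqno(1.2)
$$
for $z=x/2$ and $z=x$. The primes of higher degree contribute $O_F(x^{1/2})$.
Hence the number of $\fp$ of degree one with $x/2<p\leq x$ and $m\mid p-1$ is
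$(1+o(1))x/(2m\log x)$, uniformly in $m$.

Suppose that for such a $\fp$ the integer $p-1$ has a prime factor $r>y$. Then
$p-1=mjr$, with $j\leq 2x^{2\varepsilon_0}$ and $y<r\leq x/(mj)$. By the upper
bound sieve (\cite{HR}, Theorem 3.12), the number of primes $r\leq z$ with
$ar+1$ prime is $\ll \frac{a}{\varphi(a)}\,z/(\log z)^2$, uniformly in $a\geq1$.
At most $d$ primes lie above each $p$. So for large $x$ the number of these
$\fp$ is
$$
\ll\ \frac{d\,x}{m(\log x)^2}\sum_{j\leq 2x^{2\varepsilon_0}}\frac1{\varphi(j)}
\ \ll\ \frac{d\,\varepsilon_0\,x}{m\log x},
$$
with absolute implied constants. If $\varepsilon_0$ is a small enough multiple
of $1/d$, at least $x/(4m\log x)$ primes remain. Now sum over $m$. We have
$\sum 1/m\gg1/\log x$, and no $\fp$ is counted more than twice, as $(y/2)^3>x$.
\qed

\medskip

We fix, once and for all,
$$
\delta=\tfrac14\big(\tfrac12-\eta\big),\qquad \gamma=\tfrac12+2\delta,
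\qquad\text{so that}\quad \tfrac12<\gamma<1-\eta .
$$

Let $S$ be a finite set of finite places containing $T$, the divisors of $\fd$,
and the divisors of a fixed set of integral representatives of the ideal
classes. The ring $\OO_S$ of $S$-integers is principal; put $U=\OO_S^\ast$.
Choose a generator $[\fp]$ of $\fp\OO_S$ for each prime $\fp$, with $[\fp]=1$
for $\fp\in S$, and define $[\fa]$ by multiplicativity.

Let $\Phi$ be a primitive character of $(\OO/\fm)^\ast$, with $\fm$ prime to
$S$, extended by zero to $\OO/\fm=\OO_S/\fm\OO_S$. If $\Phi$ is trivial on $U$,
then
$$
\chi(\fa)=\Phi([\fa])
$$
satisfies $\chi(\alpha\OO)=\Phi(\alpha)$. It is therefore a $T$-admissible
character of conductor $\fm$, it determines $\Phi$, and it equals $1$ on the
ideals supported on $S$.

Now let $Q$ be large, and put
$$
x=(\log Q)^{1/(1-\gamma)},\qquad k=\lfloor \log Q/\log x\rfloor .
$$
Then $x^k=Q^{1+o(1)}$ and $k=x^{1-\gamma+o(1)}$, while $c^k=Q^{o(1)}$ for any
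constant $c>0$. Let $\mathcal P$ be the set of primes given by Lemma 1.1. It is
disjoint from $S$. Let $U_0$ be the group of those $u\in U$ which are congruent
to $1$ modulo every prime of $\mathcal P$.

\medskip

\noindent{\bf Lemma 1.3} \, {\it There is a product $\fb$ of $O(x^\eta)$
distinct primes of $\mathcal P$ such that $U/U_0$ injects into
$(\OO/\fb)^\ast$. In particular $\N\fb=Q^{o(1)}$.}

\medskip

{\it Proof}. \, Let $e$ be the least common multiple of the $p-1$,
$\fp\in\mathcal P$. It is a product of powers, each at most $x$, of distinct
primes up to $x^\eta$. So $\log e\ll x^\eta$. Since $U$ is finitely generated
and $U^e\subset U_0$, we get $\log|U/U_0|\ll x^\eta$. Start from $\fb=\OO$. As
long as the kernel of $U/U_0\to(\OO/\fb)^\ast$ is non-trivial, we can at least
halve it by multiplying $\fb$ by a suitable prime of $\mathcal P$. This stops
after $O(x^\eta)$ steps. Finally, $x^\eta\log x=o(x^{1-\gamma})=o(\log Q)$.
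\qed

\medskip

Among the primes of $\mathcal P$ not dividing $\fb$, choose disjoint sets
$\mathcal P_1,\dots,\mathcal P_k$ of the same size $b=x^{\gamma+o(1)}$.
Independently for each $j$, pick a prime $\fp\in\mathcal P_j$ uniformly at
random, and then a non-trivial character $\phi_\fp$ of $(\OO/\fp)^\ast$
uniformly at random. Let $\fq$ be the product of the $k$ primes and
$\phi=\prod_{\fp\mid\fq}\phi_\fp$. Each pair $(\fq,\phi)$ has probability
$Q^{-1-\gamma+o(1)}$.

The character $\phi$ is trivial on $U_0$. By Lemma 1.3 there is a character
$\beta$ modulo $\fb$ for which $\beta\phi$ is trivial on $U$. As there are at
most $\N\fb$ possibilities for $\beta$, we can {\it fix} $\beta$ so that the
event
$$
\beta\phi\vert_U=1
$$
has probability $\rho\geq1/\N\fb=Q^{o(1)}$. Regard $\beta$ as a primitive
character of conductor $\fb'\mid\fb$, and put
$$
\Phi=\beta\phi,\qquad \fm=\fb'\fq .
$$
Let $\X$ be the set of Hecke characters $\chi$ attached to the $\Phi$ in this
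event, and let $\E$ denote the conditional expectation. Thus for any function
$f$ of $(\fq,\phi)$,
$$
\E f\,=\,\rho^{-1}\ \underset{u\in U/U_0}{\rm Av}\ \ \underset{\fq}{\rm Av}\ \
\underset{\phi}{\rm Av}\ \ \Phi(u)f(\fq,\phi),\leqno(1.4)
$$
where Av denotes a uniform average, and where $\Phi(u)$ may be replaced by its
conjugate. We have
$$
\N\fm=Q^{1+o(1)},\qquad |\X|=Q^{1+\gamma+o(1)},\leqno(1.5)
$$
and each $\chi\in\X$ has weight $Q^{-1-\gamma+o(1)}$. Since
$1+\gamma=\frac32+2\delta$, this proves Proposition B. \qed

\section{\bf Mean values over the family}

From now on, $A\lle B$ means that $A\ll_\varepsilon Q^\varepsilon B$ for every
$\varepsilon>0$. Implied constants may depend on all the fixed data, but not on
$Q$.

By the choice of $S$ and the unit theorem, we can attach to each non-zero
integral ideal $\fa$ a generator $\alpha_\fa\in\OO$ of $\fa\OO_S$ which lies in
$\mathcal B(\N\fa)$, where
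$$
\mathcal B(N)=\{\alpha\in\OO:\ |\iota(\alpha)|\leq c_FN^{1/d}\
\text{ for all } \iota:F\to\C\},
$$
and we can do so in such a way that the fibres of $\fa\mapsto\alpha_\fa$ have
size at most the class number. Then $\chi(\fa)=\Phi(\alpha_\fa)$ for
$\chi\in\X$. Fix a non-negative Schwartz function $w$ on $F\otimes\R$, with
compactly supported Fourier transform, such that $w(\alpha/N^{1/d})\geq1$ on
$\mathcal B(N)$.

For a function $f$ on $\OO/\fp$, let $M(f)$ be the maximum of
$|\sum_yf(y)\psi(y)|$ over all the additive characters $\psi$ of $\OO/\fp$.

\medskip

\noindent{\bf Lemma 2.1} \, {\it Let $\fn$ be squarefree, let $f_\fp$ be a
function on $\OO/\fp$ for each $\fp\mid\fn$, and let $N\geq1$. Then
$$
\sum_{\alpha\in\OO}w(\alpha/N^{1/d})\prod_{\fp\mid\fn}f_\fp(\alpha)\ \ll_F\
\frac{N}{\N\fn}\prod_{\fp\mid\fn}\Big|\sum_yf_\fp(y)\Big|
+\prod_{\fp\mid\fn}M(f_\fp).
$$}

{\it Proof}. \, By Poisson summation and the Chinese remainder theorem, the
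left side is a constant multiple of
$$
\frac{N}{\N\fn}\sum_{\xi\in(\fn\fd)^{-1}}\widehat w(N^{1/d}\xi)
\prod_{\fp\mid\fn}\sum_y f_\fp(y)\psi_{\xi,\fp}(y),
$$
for additive characters $\psi_{\xi,\fp}$ which are trivial when $\xi=0$. A
non-zero $\xi$ has norm $\gg1/\N\fn$, hence length $\gg\N\fn^{-1/d}$. By
packing, there are $O(N^{-1}\N\fn)$ non-zero $\xi$ of length $O(N^{-1/d})$.
\qed

\medskip

Fix a small $\kappa>0$, put $k_0=\lfloor\kappa k\rfloor$, and write
$\fq=\fr\fs$, where $\fr$ is the product of the primes taken from
$\mathcal P_1,\dots,\mathcal P_{k_0}$. Let $\mathcal S$ be the set of possible
$\fs$, and put
$$
R=x^{k_0}=Q^{\kappa+o(1)},\qquad Q_1=x^{k-k_0},\qquad
H=Q_1|\mathcal S|=Q^{(1-\kappa)(1+\gamma)+o(1)}.
$$

\medskip

\noindent{\bf Lemma 2.2} \, {\it For $\fs\in\mathcal S$ let $c_\fs\in\C$, and
let $f_\fs=\prod_{\fp\mid\fs}f_{\fs,\fp}$, where each $f=f_{\fs,\fp}$ is a
function on $\OO/\fp$ satisfying
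$$
\sum_yf(y)=0,\qquad\sum_y|f(y)|^2\leq2,\qquad M(f)\ll1.\leqno(2.3)
$$
Then
$$
\sum_{\alpha\in\mathcal B(N)}\Big|\sum_\fs c_\fs f_\fs(\alpha)\Big|^2\ \lle\
\frac N{Q_1}\sum_\fs|c_\fs|^2+\Big(\sum_\fs|c_\fs|\Big)^2 .
$$}

{\it Proof}. \, Insert $w$, expand the square, and apply Lemma 2.1 to
$f_\fs\overline{f_{\fs'}}$, with $\fn$ the least common multiple of $\fs$ and
$\fs'$. At a prime dividing both, the local function has $\ell^1$-norm at most
$2$. So the second term in Lemma 2.1 is always $O(1)^k\lle1$. If $\fs\neq\fs'$,
some prime divides exactly one of them, and the first term vanishes. If
$\fs=\fs'$, the first term is at most $2^kN/\N\fs\lle N/Q_1$. \qed

\medskip

Next we compute the root numbers. For $\fp\in\mathcal P$, define a non-trivial
additive character of $\OO/\fp$ by
$\psi_\fp(\xi[\fp])=e^{2\pi i\,{\rm Tr}\,\xi}$, for
$\xi\in(\fp\fd)^{-1}/\fd^{-1}$. For a character $\tau$ of $(\OO/\fp)^\ast$ put
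$g(\tau)=\sum_{y\neq0}\tau(y)\psi_\fp(y)$. The root number of $\chi\in\X$ is
$$
W(\chi)=\N\fm^{-1/2}\sum_{\xi\in(\fm\fd)^{-1}/\fd^{-1}}
\chi(\xi\fm\fd)\,e^{2\pi i\,{\rm Tr}\,\xi}.
$$
Here $\chi(\xi\fm\fd)=\Phi(\xi[\fm])$. Splitting $\xi$ into its $\fp$-parts gives
$$
W(\chi)=\prod_{\fp\mid\fm}\Phi_\fp([\fm/\fp])\,\frac{g(\Phi_\fp)}{\sqrt p}.
\leqno(2.4)
$$
We are thus led to two functions on $\OO/\fp$, both vanishing at $0$:
$$
A_\fp(y)=\frac1{p-2}\sum_{\tau\neq1}\tau(y),\qquad
B_\fp(y)=\frac1{p-2}\sum_{\tau\neq1}\Big(\frac{g(\tau)}{\sqrt p}\Big)^n
\overline\tau(y).
$$

\medskip

\noindent{\bf Lemma 2.5} \, {\it Let $n\geq2$ and $a\in(\OO/\fp)^\ast$. The
functions $A_\fp(ay)$ and $B_\fp(ay)$ satisfy (2.3). Moreover
$\sum_y|A_\fp(y)|=2$ and $B_\fp(y)\ll_n p^{-1/2}$.}

\medskip

{\it Proof}. \, We may take $a=1$. By orthogonality, both functions have sum
$0$ and squared $\ell^2$-norm $(p-1)/(p-2)$. The function $A_\fp$ equals $1$ at
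$y=1$ and $-1/(p-2)$ at the other non-zero $y$, which gives the assertions
about it.

For $j\geq1$ and $y\neq0$, the sum of $g(\tau)^j\overline\tau(y)$ over all
$\tau$ is $p-1$ times the Kloosterman sum
$\sum_{y_1\cdots y_j=y}\psi_\fp(y_1+\dots+y_j)$. The latter has absolute value
at most $jp^{(j-1)/2}$ by Deligne (\cite{De}, section 7). Since $g(1)=-1$,
$$
\sum_{\tau\neq1}g(\tau)^j\,\overline\tau(y)\ \ll_j\ p^{(j+1)/2}.
$$
The case $j=n$ bounds $B_\fp$. For $h\neq0$, the identity
$g(\tau)g(\overline\tau)=\tau(-1)p$ gives
$$
\sum_yB_\fp(y)\psi_\fp(hy)=\frac{p^{1-n/2}}{p-2}
\sum_{\tau\neq1}g(\tau)^{n-1}\tau(-h),
$$
and this is $O_n(1)$ by the case $j=n-1$. \qed

\medskip

We know nothing about the residues of the units $u$ in (1.4). The next two
lemmas are therefore proved by estimates which hold uniformly in $u$. Let
$a(\fa)$ be any complex numbers such that, for some fixed
$\theta\in[0,\frac12)$,
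$$
\sum_{\N\fa\leq N}|a(\fa)|^2\ll_\varepsilon N^{1+\varepsilon},\qquad
a(\fa)\ll_\varepsilon\N\fa^{\theta+\varepsilon},
$$
and let $1\leq N\leq Q^{O(1)}$.

\medskip

\noindent{\bf Lemma 2.6} \, {\it We have
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{\N\fa\leq N}|a(\fa)|\,|\E\chi(\fa)|\ \lle\
N^\theta+N^{1/2}R^{-1/5}+NH^{-1/2}$;
\item[(ii)] $\displaystyle\sum_{\N\fa\leq N}|\E\chi(\fa)|\ \lle\ N/Q+1$.
\end{enumerate}}

\medskip

{\it Proof}. \, Put $A_\fq=\prod_{\fp\mid\fq}A_\fp$. By (1.4),
$$
|\E\chi(\fa)|\ \leq\ \rho^{-1}\,\underset{u}{\rm Av}\
\big|\underset{\fr}{\rm Av}\,A_\fr(u\alpha_\fa)\big|\,
\big|\underset{\fs}{\rm Av}\,A_\fs(u\alpha_\fa)\big| .
$$
Part (ii) follows on applying Lemma 2.1 to $|A_\fq(u\alpha)|$ for each $u$ and
each $\fq$.

For (i), fix $u$. Let $\mathcal P'=\mathcal P_1\cup\dots\cup\mathcal P_{k_0}$.
For $\alpha\in\mathcal B(N)$, let $D(\alpha)$ be the set of
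$\fp\in\mathcal P'$ with $u\alpha\equiv1\pmod\fp$. Call $\alpha$
{\it exceptional} if $|D(\alpha)|>x^{-1/5}|\mathcal P'|$.

We claim that there are fewer than $J=\lceil2x^{1/5}\rceil$ exceptional
$\alpha$. If $\alpha\neq\alpha'$, every prime in $D(\alpha)\cap D(\alpha')$
divides $\alpha-\alpha'$, whose norm is $O(N)$. Hence
$$
\frac{|D(\alpha)\cap D(\alpha')|}{|\mathcal P'|}\ \ll\
\frac{\log Q/\log x}{k_0b}\ \ll\ x^{-1/2}.
$$
If there were $J$ exceptional elements, the union of their sets $D(\alpha)$
would have at least $(Jx^{-1/5}-O(J^2x^{-1/2}))|\mathcal P'|$ members. This is
more than $|\mathcal P'|$, and the claim follows. So the exceptional elements
contribute $\lle N^\theta$.

Suppose $\alpha$ is not exceptional. The average over $\fr$ is a product of
averages over the sets $\mathcal P_j$, which all have the same size. By the
inequality between the arithmetic and geometric means,
$$
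\big|\underset{\fr}{\rm Av}\,A_\fr(u\alpha)\big|\ \leq\
\big(x^{-1/5}+3/x\big)^{k_0}\ \lle\ R^{-1/5}.
$$
By the Cauchy--Schwarz inequality and Lemma 2.2, with $c_\fs=1/|\mathcal S|$,
these $\alpha$ contribute $\lle R^{-1/5}N^{1/2}(N/H+1)^{1/2}$. \qed

\medskip

\noindent{\bf Lemma 2.7} \, {\it Let $\ell$ be a rational integer prime to
$\mathcal P$, and let $c(\fm)$ be complex numbers of absolute value at most
$1$. Then, uniformly in $\ell$ and $c$,
$$
\sum_{\N\fa\leq N}|a(\fa)|\,
\Big|\E\,c(\fm)\Phi(\ell)^nW(\chi)^n\overline\chi(\fa)\Big|\ \lle\
N^{1/2}R^{-1/2}+NH^{-1/2}.
$$}

{\it Proof}. \, Put $\alpha=\alpha_\fa$. By (1.4) and (2.4), the expectation is
$$
\rho^{-1}\,\underset{u}{\rm Av}\ \overline\beta(u\alpha)\
\underset{\fr}{\rm Av}\ K_{u,\fr}(\alpha),\qquad
K_{u,\fr}(\alpha)=\underset{\fs}{\rm Av}\ c'(\fm)\prod_{\fp\mid\fr\fs}
B_\fp\Big(\frac{u\alpha}{\ell^n[\fm/\fp]^n}\Big).
$$
Here $c'(\fm)$ absorbs the remaining factors at $\fb'$, and $|c'(\fm)|\leq1$.

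Fix $u$ and $\fr$. The factors with $\fp\mid\fr$ depend on $\fs$ only through
the class $t$ of $[\fs]$ modulo $\fr$, and their product is $\lle R^{-1/2}$ by
Lemma 2.5. Let $\mu_t$ be the proportion of $\fs\in\mathcal S$ in the class
$t$. We split the average over $\fs$ according to $t$, use the triangle
inequality in $\ell^2(\mathcal B(N))$, and apply Lemma 2.2 to each class:
$$
\Big(\sum_{\alpha\in\mathcal B(N)}|K_{u,\fr}(\alpha)|^2\Big)^{1/2}\lle\
R^{-1/2}\sum_t\Big(\big(\mu_tN/H\big)^{1/2}+\mu_t\Big).
$$
There are at most $R$ classes, so $\sum_t\mu_t^{1/2}\leq R^{1/2}$. The right
side is therefore at most $(N/H)^{1/2}+R^{-1/2}$, and the Cauchy--Schwarz
inequality finishes the proof. \qed

\section{\bf The first moment}

Let $\pi$ be unitary isobaric on GL$(n)/F$, with central character $\omega$ and
conductor $\fc$. Write $L(s,\pi)=\sum\lambda(\fa)\N\fa^{-s}$. The coefficients
of the contragredient $\pi^\vee$ are the $\overline\lambda(\fa)$. We need the
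following standard facts.

\begin{enumerate}
\item[(L-1)] With $\theta=\frac12-\frac1{n^2+1}$, we have
$\lambda(\fa)\ll_\varepsilon\N\fa^{\theta+\varepsilon}$, and $L(s,\pi_\infty)$
is holomorphic and non-zero for $\Re(s)>\theta$ (\cite{LRS}, \cite{MS}).
\item[(L-2)] $\sum_{\N\fa\leq N}|\lambda(\fa)|^2\ll_\varepsilon
N^{1+\varepsilon}$. For cusp forms this comes from the convergence of the
Rankin--Selberg series in $\Re(s)>1$ (\cite{JS}), with (L-1) at the ramified
primes. It passes to isobaric sums by the divisor bound.
\item[(L-3)] Put $C=|{\rm disc}\,F|^n\N\fc$ and
$\Lambda(s,\pi)=C^{s/2}L(s,\pi_\infty)L(s,\pi)$. Then
$\Lambda(s,\pi)=W(\pi)\Lambda(1-s,\pi^\vee)$ with $|W(\pi)|=1$. If no summand of
$\pi$ is a power of the norm, $\Lambda(s,\pi)$ is entire and bounded in
vertical strips (\cite{GJ}).
\item[(L-4)] If $\chi$ has finite order, is trivial at infinity, and has
conductor $\fm$ prime to $\fc$, then $\pi\otimes\chi$ has coefficients
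$\lambda(\fa)\chi(\fa)$, conductor $\fc\fm^n$, and root number
$W(\pi)\omega(\fm)\chi(\fc)W(\chi)^n$ (cf.\ \cite{BR}).
\end{enumerate}

Lemma 2.6 does not tell us that the ideals of very small norm are negligible.
To deal with them we use a second, much smaller, family. Fix a positive integer
$m$, and take $S$ to contain the divisors of $m\fc$ as well. Choose a rational
prime $\ell\in[Q^\kappa,2Q^\kappa]$. Let $\nu_0$ run over the even non-trivial
Dirichlet characters modulo $\ell$, and put $\nu(\fa)=\nu_0(\N\fa)$. For large
$Q$, the prime $\ell$ is unramified in $F$ and prime to $S$ and $\mathcal P$.
So $\nu$ is $T$-admissible, of conductor $\ell\OO$.

\medskip

\noindent{\bf Proposition 3.1} \, {\it Let $n\geq2$ and $\sigma\leq1$. Assume
either $(\ast)$, or that $\pi$ is tempered at the finite places and
$(\ast\ast)$ holds. If $\kappa$ is small enough in terms of $n$ and $d$, then
$$
\lim_{Q\to\infty}\ \underset{\nu_0}{\rm Av}\ \overline{\nu_0}(m)\
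\E\,L(s_0,\pi\otimes\nu\chi)\ =\ m^{-s_0}\sum_{\N\fa=m}\lambda(\fa).
$$}

{\it Proof}. \, Let $C_\fm$ be the number $C$ of (L-3) for
$\pi\otimes\nu\chi$. It depends on $\chi$ only through $\fm$, and
$C_\fm=C_0Q^{o(1)}$ with $C_0=Q^{n(1+d\kappa)}$. Apply (L-4) to
$\pi\otimes\nu$, whose conductor is $\ell^n\fc$. Since $\chi(\fc)=1$, we get
$$
W(\pi\otimes\nu\chi)=c_\nu(\fm)\,\Phi(\ell)^n\,W(\chi)^n,\qquad
|c_\nu(\fm)|=1.\leqno(3.2)
$$
Every summand of $\pi\otimes\nu\chi$ is ramified above $\ell$, so its
$L$-function is entire.

Let $X=Q^\xi$, with $\xi>0$ to be chosen. Integrate
$L(s_0+z,\pi\otimes\nu\chi)X^ze^{z^2}/z$ along $\Re(z)=2$, move the line to
$\Re(z)=-2$, and apply the functional equation. This gives
$L(s_0,\pi\otimes\nu\chi)=\Sigma_1+\Sigma_2$, where
$$
\Sigma_1=\sum_\fa\frac{(\lambda\nu\chi)(\fa)}{\N\fa^{s_0}}\,
V\Big(\frac{\N\fa}X\Big),\qquad
V(y)=\frac1{2\pi i}\int_{(2)}y^{-z}e^{z^2}\frac{dz}z,
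$$
$$
\Sigma_2=\frac{W(\pi\otimes\nu\chi)}{2\pi i}\int_{(2)}
\frac{C_\fm^{1/2-s_0+z}}{X^{z}}\,
\frac{L(1-s_0+z,\pi_\infty^\vee)}{L(s_0-z,\pi_\infty)}
\sum_\fa\frac{\overline{(\lambda\nu\chi)(\fa)}}{\N\fa^{1-s_0+z}}\,
e^{z^2}\frac{dz}z .
$$
The function $V$ is bounded, and $V(y)=1+O(y)$. By moving the lines far to the
right, we may restrict $\Sigma_1$ to $\N\fa\leq Q^\varepsilon X$ and $\Sigma_2$
to $\N\fa\leq Z:=Q^\varepsilon C_0/X$, with an error smaller than any power of
$Q$.

\medskip

{\it The dual sum}. \, In the truncated $\Sigma_2$, move the line to
$\Re(z)=\sigma-\frac12+\varepsilon$. By (L-1) no pole is crossed. Thus
$\Sigma_2$ is an integral over $t\in\R$, against a fixed integrable function,
of
$$
X^{1/2-\sigma}\,c_t(\fm)\,W(\pi\otimes\nu\chi)\sum_{\N\fa\leq Z}
\frac{\overline{(\lambda\nu\chi)(\fa)}}{\N\fa^{1/2+\varepsilon+it}},
\qquad |c_t(\fm)|\leq C_\fm^{\,\varepsilon}.\leqno(3.3)
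$$
By (3.2), and Lemma 2.7 on dyadic ranges, we obtain for each $\nu$
$$
\E\,\Sigma_2\ \lle\ R^{-1/2}+X^{-\sigma}(C_0/H)^{1/2}.\leqno(3.4)
$$
Here we have used $\sigma\geq\frac12$.

\medskip

{\it The small ideals}. \, Put $Y=\ell^{1/2}$. If $\N\fa\leq Y$ and
$\N\fa\neq m$, then $\N\fa\not\equiv\pm m\pmod\ell$, and the average of
$\overline{\nu_0}(m)\nu_0(\N\fa)$ is $O(1/\ell)$. These terms of $\Sigma_1$
contribute $O(Y/\ell)$ in all. If $\N\fa=m$, then $\fa$ is supported on $S$, so
$\chi(\fa)=1$. As $V(m/X)\to1$, these terms give the asserted limit.

\medskip

{\it The large ideals}. \, Let $\Sigma_1'$ be the part of $\Sigma_1$ with
$\N\fa>Y$. Since $\frac12\leq\sigma\leq1$, Lemma 2.6 (i) on dyadic ranges gives,
for each $\nu$,
$$
\E\,\Sigma_1'\ \lle\ Y^{\theta-1/2}+R^{-1/5}+X^{1-\sigma}H^{-1/2}.\leqno(3.5)
$$
In the tempered case $\lambda(\fa)\ll_\varepsilon\N\fa^\varepsilon$, and
Lemma 2.6 (ii) gives
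$$
\E\,\Sigma_1'\ \lle\ Y^{-1/2}+X^{1-\sigma}Q^{-1}.\leqno(3.6)
$$

\medskip

The terms involving $Y$ or $R$ are negative powers of $Q$, so only the last
term of each estimate needs attention. Under $(\ast)$ take $\xi=n/2$. Then
$X^{1-\sigma}\leq Q^{(1+\gamma-\delta)/2}$, and the last terms of (3.4) and
(3.5) are both $\lle Q^{-\delta/2+O(\kappa)}$.

Under $(\ast\ast)$ take $\xi=(n+1-\gamma)/2$. Then
$$
\xi(1-\sigma)\ \leq\ \frac{n+1/2-2\delta}{n+1/2-\delta}\ =:\ 1-\delta',
\qquad\delta'>0,
$$
and consequently $\xi\sigma\geq(n-1-\gamma)/2+\delta'$. The last terms of (3.4)
and (3.6) are both $\lle Q^{-\delta'+O(\kappa)}$. In either case the constant
in $O(\kappa)$ depends only on $n$ and $d$, and the Proposition follows. \qed

\section{\bf Proof of parts (a), (b) and (c) of Theorem A}

For $\sigma\geq\frac12$ we may replace $\Lambda$ by $L$, by (L-1). If
$\sigma>1$, the Euler product converges absolutely and is non-zero, so (b) and
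(c) follow from Proposition B. Let $\sigma\leq1$, and take $m=1$ in
Proposition 3.1:
$$
\underset{\nu_0}{\rm Av}\ \E\,L(s_0,\pi\otimes\nu\chi)=1+o(1).\leqno(4.1)
$$
The characters $\nu\chi$ are $T$-admissible, and the norms of their conductors
tend to infinity with $Q$. This proves (c).

\medskip

For the count in (b) we use the large sieve over $F$ (\cite{Hu}):
$$
\sum_{\N\fm\leq M}\ \sum_{\Phi\ {\rm primitive\ mod}\ \fm}\
\Big|\sum_{\alpha\in\mathcal B(N)}c(\alpha)\Phi(\alpha)\Big|^2\ \ll_F\
(M^2+N)\sum_\alpha|c(\alpha)|^2 .
$$
Take $X=Q^{n/2}$ as before, and apply this on dyadic ranges to $\Sigma_1$ and to
(3.3). By (1.5), (L-2) and the size of the weights, we get for each $\nu$
$$
\E\,|L(s_0,\pi\otimes\nu\chi)|^2\ \lle\
Q^{-1-\gamma}\big(Q^2+X^{2-2\sigma}+X^{-2\sigma}C_0\big)\ \lle\ Q^{1-\gamma}.
$$
The last step holds for small $\kappa$, since $n(1-\sigma)\leq\frac32+\delta<2$.

By (4.1) there is a $\nu$ with $|\E\,L(s_0,\pi\otimes\nu\chi)|\geq\frac12$. By the
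Cauchy--Schwarz inequality, the $\chi\in\X$ with
$L(s_0,\pi\otimes\nu\chi)\neq0$ have total weight at least $Q^{\gamma-1-o(1)}$.
Their number is thus at least $Q^{2\gamma-o(1)}=Q^{1+4\delta-o(1)}$. The
conductor of each $\nu\chi$ has norm at most $Q'=Q^{1+2d\kappa}$. If $\kappa$ is
so small that $(1+2d\kappa)(1+\delta)<1+4\delta$, we have found at least
$Q'^{\,1+\delta}$ characters. Since $Q'$ takes all large values, this proves (b).

\medskip

When $n\leq3$, the condition $(\ast)$ reads $\sigma\geq\frac12$. If
$\sigma<\frac12$, apply (b) to $\pi^\vee$ at $1-s_0$ and use the functional
equation, noting that $\overline\chi$ is $T$-admissible whenever $\chi$ is. This
proves (a). \qed

\section{\bf Proof of part (d) of Theorem A}

We may enlarge $T$ so that it contains the places where $\pi$ or $\pi'$
ramifies. Let $\lambda'$ denote the coefficients of $\pi'$. Fix $m\geq1$ and a
$T$-admissible character $\mu$. Apply Proposition 3.1 to $\pi\otimes\mu$ and to
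$\pi'\otimes\mu$, with the same $S$, $\kappa$, $\ell$ and $\X$. All the
characters $\mu\nu\chi$ are $T$-admissible, so the hypothesis gives
$$
\sum_{\N\fa=m}\big(\lambda(\fa)-c\lambda'(\fa)\big)\mu(\fa)=0.\leqno(5.1)
$$
The case $m=1$ shows that $c=1$.

Any local characters of finite order at finitely many places are the components
of a Hecke character of finite order (\cite{AT}, Chapter X). So we can choose
$\mu$ to be $T$-admissible and unramified above $m$, with the $\mu(\fp)$,
$\fp\mid m$, equal to arbitrary roots of unity. The left side of (5.1) is a
polynomial in these values, in which distinct ideals give distinct monomials.
It vanishes at all tuples of roots of unity, hence identically.

Thus $\lambda(\fa)=\lambda'(\fa)$ for every $\fa$, and $\pi_v\simeq\pi_v'$ at
every finite $v$ outside $T$. The strong multiplicity one theorem for isobaric
representations (\cite{JS}) gives $\pi\simeq\pi'$. \qed

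\end{document}
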